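\documentclass[12pt,leqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{note}[theorem]{\sc Note}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\jac}{Jac}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}

\title[Local images of holomorphic maps]{An elementary approach to local images of holomorphic maps}
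\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Joi\c ta and Tib\u ar on local images: the classification of map germs with target $(\bC^2,0)$, and Huckleberry's conjecture on locally open maps. The proofs use only basic local complex analytic geometry, and no subanalytic sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:(X,a)\to(Y,b)$ be a holomorphic map germ, and let $B_\e$ be the ball of radius $\e$ around $a$ in some embedding of $X$. When the sets $F(X\cap B_\e)$ have the same germ at $b$ for all small $\e>0$, one says that the \emph{local image} of $F$ is \emph{well defined}, and one denotes this germ by $(\im F,b)$. When every one of these sets is a neighbourhood of $b$ in $Y$, that is when $(\im F,b)=(Y,b)$, one calls $F$ \emph{locally open}. The map $(s,x)\mapsto(s,sx)$ has neither property.

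Joi\c ta and Tib\u ar \cite{JT} asked which germs have a well defined local image, and proved two theorems. The first concerns pairs of functions. We write $Z(f)$ for the zero set germ of $f$, and $\jac(f,g)\equiv0$ for $df\wedge dg\equiv0$. We call two set germs \emph{nested} if one contains the other.

\begin{theorem}[{\cite[Theorem 1.1]{JT}}]\label{t:plane}
Let $F=(f,g):(\bC^n,0)\to(\bC^2,0)$ be holomorphic and non-constant.
\begin{itemize}
\item[\rm(i)] $F$ is locally open if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $\dim Z(f)\cap Z(g)=n-2$;
\item[\rm(b)] $\dim Z(f)\cap Z(g)=n-1$, the germs $Z(f)$ and $Z(g)$ are not nested, and the local image of $F$ is well defined.
\end{itemize}
\item[\rm(ii)] If $Z(f)$ and $Z(g)$ are nested, the following are equivalent: the local image is well defined; it is an irreducible curve germ; $\jac F\equiv0$.
\end{itemize}
\end{theorem}

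The proof in \cite{JT} stratifies the source by rank, uses that closed sets of zero $3$-dimensional Hausdorff measure do not disconnect a ball in $\bC^2$, and applies Remmert's semicontinuity and rank theorems. The extension to singular sources in \cite[\S2]{JT2} relies on the same tools. We replace them by one consequence of the identity theorem, Lemma \ref{l:contr}. The only connectedness we then need in the target is that of a punctured ball.

\medskip

The second theorem was conjectured in 1971 by Huckleberry \cite{Hu}, who settled the case of maps $(\bC^2,0)\to(\bC^2,0)$. His notion of a \emph{subflat} map is recalled in Definition \ref{d:subflat}. The hypothesis $\Sing F\ne X$ says that $F$ has generic rank $\dim Y$.

\begin{theorem}[{\cite[Theorem 1.2]{JT}}]\label{t:huck}
Let $X$ and $Y$ be reduced, locally irreducible complex spaces with $\dim X\ge\dim Y\ge1$. A holomorphic germ $F:(X,a)\to(Y,b)$ with $\Sing F\ne X$ is locally open if and only if it is subflat.
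\end{theorem}

The difficulty is to show that a map which omits a sequence tending to $b$ also omits a curve. In \cite{JT} this is deduced from two substantial theorems of real analytic geometry: Gabrielov's theorem on complements of subanalytic sets \cite{Ga}, and Hironaka's subanalytic Curve Selection Lemma \cite{Hi}. We prove it directly, by one induction on the number of source variables (Lemma \ref{l:arc}).

The inductive step divides a power series by its largest coefficient and then eliminates a variable. This device is borrowed from Denef and van den Dries \cite{DD}. It is related to local flattening \cite{HLT}, and a similar induction is used for flatness in \cite{ABM}. Here it has to be applied only along a single sequence, so that each step takes place at one point of one chart. We never describe the image or its complement, and so we need no real inequalities, quantifier elimination or resolution of singularities.

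Sections \ref{s:plane} and \ref{s:open} are independent of each other. Besides irreducible components, dimension, the Nullstellensatz and Krull's intersection theorem in the Noetherian ring $\cO_n$, they use the following two textbook facts, see e.g. \cite{GR, dJP}.

\begin{note}\label{n:tools}
(A) \emph{Finite germs. Let $G:(Z,p)\to(\bC^N,q)$ be holomorphic, with $p$ isolated in $G^{-1}(q)$. Then the local image of $G$ is well defined. It is an analytic germ of dimension $\dim_pZ$, and it is irreducible if $(Z,p)$ is.}

\smallskip

(B) \emph{Arcs in complex analytic sets. If a holomorphic function $h$ vanishes at $b$ but not identically on the analytic germ $(A,b)$, then there are a disc $\Delta\subset\bC$ centred at $0$ and a holomorphic map $\gamma:(\Delta,0)\to(A,b)$ such that $h\circ\gamma$ vanishes only at $0$.}

To obtain (B), take a component of $A$, of dimension $d$ say, on which $h\not\equiv0$. Then $d-1$ general hyperplanes through $b$ cut it in a curve germ which meets $Z(h)$ only at $b$, and $\gamma$ is a Puiseux parametrisation of a branch of this curve.
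\end{note}

\section{Map germs with target $(\bC^2,0)$}\label{s:plane}

In this section $F=(f,g)$ is as in Theorem \ref{t:plane}. Since $F$ is non-constant, its fibres have dimension $n-2$ or $n-1$ at each of their points.

\subsection{Proof that (a) implies local openness}\label{ss:a}

We slice as in \cite[\S2.1]{JT}. If $\dim_0F^{-1}(0)=n-2$, then $0$ is an isolated point of $P\cap F^{-1}(0)$ for some $2$-plane $P$. By (A), the local image of $F_{|P}$ is an analytic germ of dimension $2$, hence equal to $(\bC^2,0)$.
\fin

\subsection{Proof of Theorem \ref{t:plane}(ii)}\label{ss:ii}

Both (ii) and the rest of (i) follow from the next dichotomy.

\begin{proposition}\label{p:dich}\
\begin{itemize}
\item[\rm(1)] If $\jac F\not\equiv0$ and the local image is well defined, then $F$ is locally open.
\item[\rm(2)] If $\jac F\equiv0$, then the local image is well defined and is an irreducible curve germ.
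\end{itemize}
\end{proposition}

The same observation serves in both cases.

\begin{lemma}\label{l:contr}
Let $\delta\in\cO_n\m\{0\}$, and let $B$ be a small enough ball around $0$. If $F$ is constant on a hypersurface germ $(H,p)\subset Z(\delta)$ with $p\in B$, then $F(p)=0$.
\end{lemma}

\begin{proof}
Fix representatives of $F$ and $\delta$ on some ball. The irreducible components of $Z(\delta)$ form a locally finite family, so a small $B$ meets only components which contain $0$. The set $H$ contains a non-empty open subset of one of these. By the identity theorem $F$ is constant on that whole component, and therefore $F(p)=F(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dich}]
(1) Let $\delta\not\equiv0$ be a $2\times2$ minor of the Jacobian matrix, and let $B$ be any small enough ball around $0$. A hypersurface contained in a fibre of $F$ lies in $Z(\delta)$, because $dF$ vanishes on its tangent hyperplanes. By Lemma \ref{l:contr}, the fibre of $F$ thus has dimension $n-2$ at every $p\in B$ with $F(p)\ne0$. Applying \S\ref{ss:a} at these points, we find that $F(B)\m\{0\}$ is open.

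As in \cite[\S2.2]{JT}, the hypothesis makes $F(B)$ closed near $0$. Indeed, if $B'$ is a smaller concentric ball, there is a ball $D\subset\bC^2$ around $0$ such that
\[
F(B')\cap D=F(\overline{B'})\cap D=F(B)\cap D .
\]
So $F(B)\cap(D\m\{0\})$ is open and closed in the connected set $D\m\{0\}$. It is non-empty since $F$ is non-constant. Hence $D\subset F(B)$.

\smallskip

(2) Choose a line $L$ through $0$ on which $F$ is non-constant. By (A), the local image of $F_{|L}$ is an irreducible curve germ $C=Z(\varphi)$. It suffices to show that $\delta:=\varphi\circ F$ vanishes identically. For then $F(L\cap B)\subset F(B)\subset C$ for every small ball $B$, and the two outer sets have the same germ at $0$.

Suppose that $\delta\not\equiv0$, and take $B$ as in Lemma \ref{l:contr}. Since $Z(\delta)$ contains the germ of $L$, the map $F$ is not identically zero on $Z(\delta)\cap B$. Hence $F(p)\ne0$ at some smooth point $p$ of this hypersurface. In suitable coordinates centred at $p$ we have $\delta=z_1^k$ with $k\ge1$. As $d\delta$ is a combination of $df$ and $dg$, the hypothesis gives $d\delta\wedge df=d\delta\wedge dg=0$, and therefore
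\[
dz_1\wedge df=dz_1\wedge dg=0 .
\]
Thus $F$ is constant on $\{z_1=0\}$, and Lemma \ref{l:contr} gives the contradiction $F(p)=0$.
\end{proof}

A locally open $F$ takes values $(t,0)$ and $(0,t)$ with $t\ne0$ in every neighbourhood of $0$. Therefore:
\begin{equation}\label{eq:nested}
\text{if $F$ is locally open, then $Z(f)$ and $Z(g)$ are not nested.}
\end{equation}
In the setting of (ii), $F$ is thus not locally open. So if its local image is well defined, then $\jac F\equiv0$ by Proposition \ref{p:dich}(1). If $\jac F\equiv0$, then by Proposition \ref{p:dich}(2) the local image is an irreducible curve germ, and in particular it is well defined.
\fin

\subsection{End of the proof of Theorem \ref{t:plane}(i)}

If $F$ is locally open, then its local image is well defined, so (a) or (b) holds by \eqref{eq:nested}. We have seen in \S\ref{ss:a} that (a) is sufficient.

Assume (b). By Proposition \ref{p:dich}(1) we only have to exclude $\jac F\equiv0$. In that case the local image would be an irreducible curve germ $C$. If $C$ is the axis $\{0\}\times\bC$, then $f\equiv0$ and $Z(g)\subset Z(f)$. Otherwise $C$ meets this axis only at the origin, and $Z(f)\subset Z(g)$. Both inclusions contradict (b).
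\fin

\section{Why does a map which is not locally open omit a curve?}\label{s:open}

\subsection{Gap curves and gap sets}

Let $F:(X,a)\to(Y,b)$ be a holomorphic map between reduced analytic germs. In the terminology of \cite{JT}, a curve germ $(C,b)\subset(Y,b)$ is a \emph{gap curve} if $(F^{-1}(C),a)\subset(F^{-1}(b),a)$. The following is the non-trivial half of \cite[Proposition 3.5]{JT}.

\begin{proposition}\label{p:gap}
If $F$ is not locally open, then it has an irreducible gap curve.
\end{proposition}

For the induction, we replace the graph of $F$ by an arbitrary analytic germ.

\begin{definition}\label{d:gap}
Let $Z$ be a possibly empty analytic germ at $(0,b)\in\bC^n\times\bC^m$. A set $T\subset\bC^m$ is a \emph{gap set} for $Z$ if the germ of $Z\cap(\bC^n\times T)$ at $(0,b)$ is empty. A \emph{punctured arc} at $b$ is a set $\gamma(\Delta\m\{0\})$, where $\gamma:(\Delta,0)\to(\bC^m,b)$ is a non-constant holomorphic map on a disc.
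\end{definition}

\begin{lemma}\label{l:arc}
Let $Z$ be as above. Let $S=A\m Z(h)$, where $A$ is an analytic set and $h$ is a holomorphic function in a neighbourhood of $b\in\bC^m$, with $h(b)=0$. If $S$ contains a sequence $y_k\to b$ which is a gap set for $Z$, then $S$ contains a punctured arc at $b$ which is a gap set for $Z$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $m$ at once. For large $k$ we have $(0,y_k)\notin Z$. After passing to a subsequence, one of the finitely many functions defining $Z$, say $f(x,y)$, satisfies $f(0,y_k)\ne0$ for all $k$.

If $n=0$, then $hf\not\equiv0$ on $(A,b)$. By (B) there is a punctured arc at $b$ in $A\m Z(hf)$. It lies in $S$ and does not meet $Z$, as required. Let now $n\ge1$.

\smallskip
\noindent\textbf{Step 1: dividing by the largest coefficient.}
Expand $f=\sum_\alpha a_\alpha(y)x^\alpha$. Choose finitely many of the $a_\alpha$, including $a_0=f(0,\cdot)$, which generate the same ideal of $\cO_{\bC^m,b}$ as all of them, and call them $c_1,\dots,c_r$. In the local ring at $(0,b)$, with maximal ideal $\mathfrak m$, we have $f\in(c_1,\dots,c_r)+\mathfrak m^N$ for every $N$. By Krull's intersection theorem there are holomorphic germs $f_j$ such that
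\[
f(x,y)=\sum_{j=1}^r c_j(y)f_j(x,y).
\]
Passing to a subsequence and renumbering, we may assume that $|c_1(y_k)|=\max_j|c_j(y_k)|$ for all $k$. This maximum is positive since $a_0(y_k)\ne0$. Put $c=(c_1,\dots,c_r)$. The vectors $u_k:=c(y_k)/c_1(y_k)\in\bC^r$ are bounded, so we may also assume that they converge to some $u_*$. Set $b':=(b,u_*)$ and, for $u=(u^1,\dots,u^r)\in\bC^r$,
\[
S':=\{(y,u)\mid y\in A,\ c(y)=c_1(y)u\}\m Z(hc_1),
\qquad
\tilde f(x,y,u):=\sum_{j=1}^r u^jf_j(x,y).
\]
The set $S'$ has the form required in the lemma, and it contains the sequence $(y_k,u_k)\to b'$. Near $(0,b')$ we have
\begin{equation}\label{eq:div}
\tilde f(x,y,u)=f(x,y)/c_1(y)\qquad\text{whenever }(y,u)\in S'.
\end{equation}
Let $\alpha$ be an index with $c_1=a_\alpha$. By \eqref{eq:div}, the coefficient of $x^\alpha$ in $\tilde f(x,y_k,u_k)$ equals $1$ for large $k$. By continuity the same is true for $\tilde f(x,b')$. Hence $\tilde f(x,b')\not\equiv0$.

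\smallskip
\noindent\textbf{Step 2: eliminating a variable.}
After a linear change of the coordinates $x$, the function $\tilde f(x,b')$ is not identically zero on the $x_n$-axis. Consider the germ
\[
\tilde Z:=(Z\times\bC^r)\cap Z(\tilde f)\quad\text{at }(0,b').
\]
If it is non-empty, (A) applies to the projection of $\tilde Z$ which forgets $x_n$. The local image is then an analytic germ $Z'$ at $(0,b')\in\bC^{n-1}\times\bC^{m+r}$. If $\tilde Z$ is empty, put $Z':=\emptyset$.

The germs $Z'$ and $\tilde Z$ have the same gap sets, since every small representative of $\tilde Z$ projects onto a representative of $Z'$. By \eqref{eq:div}, the germs $\tilde Z$ and $Z\times\bC^r$ coincide over $S'$. Thus \emph{a subset of $S'$ is a gap set for $Z'$ if and only if it is a gap set for the germ of $Z\times\bC^r$ at $(0,b')$.}

The sequence $(y_k,u_k)$ is such a subset. By the induction hypothesis for $Z'$ and $S'$, so is some punctured arc at $b'$, parametrised by $t\mapsto(\gamma(t),u(t))$. Consequently $(x,\gamma(t))\notin Z$ for all small $x$ and all small $t\ne0$. Moreover $\gamma(t)\in S$ for $t\neq0$, whereas $\gamma(0)=b\notin S$, so $\gamma$ is non-constant. The restriction of $\gamma$ to a small disc gives the required arc.
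\end{proof}

\subsection{Proof of Proposition \ref{p:gap}}

Embed $(X,a)\subset(\bC^n,0)$ and $(Y,b)\subset(\bC^m,b)$, and let $Z$ be the graph of $F$. By hypothesis there are a neighbourhood $U$ of $a$ and a sequence $y_k\to b$ in $Y\m F(U)$. This sequence is a gap set for $Z$. Since $y_k\ne b$, some coordinate $h$ of $y-b$ is non-zero along a subsequence.

Lemma \ref{l:arc}, applied with $S=Y\m Z(h)$, gives a non-constant $\gamma:(\Delta,0)\to(Y,b)$ such that, on some neighbourhood of $a$, the map $F$ takes no value in $\gamma(\Delta\m\{0\})$. By (A), the local image of $\gamma$ is an irreducible curve germ. It is contained in $\gamma(\Delta)$, so it is a gap curve.
\fin

\begin{example}
The arc need not pass through any point of the given sequence. Let $Z\subset\bC\times\bC^2$ be defined by $f=w-vx$, where $y=(v,w)$ and $b=0$. Its projection to $\bC^2$ is the map $(v,x)\mapsto(v,vx)$. The sequence $y_k=(e^{-k},1/k)$ is a gap set, and no subsequence of it lies on an analytic curve germ at $0$. In Step 1 we have $c=(w,-v)$, $u_*=(1,0)$ and $\tilde f=u^1+u^2x$. This is a unit, so $Z'=\emptyset$ and any punctured arc in $S'$ at $b'$ will do. The arc $y=(t^2,t)$, $u=(1,-t)$ yields the gap curve $v=w^2$.
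\end{example}

\subsection{Subflat maps and the proof of Theorem \ref{t:huck}}

\begin{definition}[\cite{Hu}]\label{d:subflat}
For an ideal $I\subset\cO_{Y,b}$, let $\langle F^*I\rangle$ be the ideal generated by $F^*I$ in $\cO_{X,a}$. The germ $F$ is \emph{subflat} if
\[
\langle F^*I\rangle\cap F^*\cO_{Y,b}=F^*I
\]
for all prime ideals $I$ whose zero set $V(I)$ has positive dimension.
\end{definition}

The link between this condition and gap curves, through the Nullstellensatz, is due to Huckleberry \cite[Proposition 3.2]{Hu}. We give the argument in full.

\begin{proof}[Proof of Theorem \ref{t:huck}]
Suppose that $F$ is locally open. Let $I$ be prime, and let $\varphi\in\cO_{Y,b}$ satisfy $F^*\varphi\in\langle F^*I\rangle$. Then $\varphi\circ F$ vanishes on $U\cap F^{-1}(V(I))$ for some neighbourhood $U$ of $a$. So $\varphi$ vanishes on $F(U)\cap V(I)$, which is a neighbourhood of $b$ in $V(I)$, and the Nullstellensatz gives $\varphi\in I$. This proves the inclusion ``$\subset$'' in Definition \ref{d:subflat}, and the other one is trivial.

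Suppose that $F$ is not locally open. Let $C$ be the gap curve given by Proposition \ref{p:gap}, let $I$ be its prime ideal, and choose $h\in\cO_{Y,b}\m I$ with $h(b)=0$. The zero set of $\langle F^*I\rangle$ is $F^{-1}(C)\subset F^{-1}(b)$, on which $F^*h$ vanishes. By the Nullstellensatz, $F^*(h^N)\in\langle F^*I\rangle$ for some $N$.

On the other hand, $F^*$ is injective. Indeed, as $(Y,b)$ is irreducible, the zero set of a non-zero $\varphi\in\cO_{Y,b}$ has dimension less than $\dim Y$, and a map of generic rank $\dim Y$ cannot take all its values there. Since $h^N\notin I$, it follows that $F^*(h^N)\notin F^*I$. Thus $F$ is not subflat.
\end{proof}

\begin{remark}
The assumptions on irreducibility and on $\Sing F$ served only to make $F^*$ injective. For arbitrary reduced germs, the same proof shows that $F$ is locally open if and only if $(F^*)^{-1}\langle F^*I\rangle=I$ for every prime ideal $I\subset\cO_{Y,b}$.
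\end{remark}

\end{document}
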